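\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sech}{sech}

\title[Half-spaces and slabs under the harmonic mean curvature flow]
{The harmonic mean curvature flow sweeps out half-spaces but not slabs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This paper concerns the region of space swept out by an ancient solution of the harmonic mean curvature flow. Let $\Sigma_t=\partial\Omega_t$ be smooth closed surfaces in $\R^3$ with positive principal curvatures $\kappa_1,\kappa_2$, bounding compact convex bodies $\Omega_t$. They move by the \emph{harmonic mean curvature flow} if they can be parametrized so that
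\begin{equation}\label{flow}
\frac{\partial X}{\partial t}=-F\,\nu,\qquad F=\frac{\kappa_1\kappa_2}{\kappa_1+\kappa_2},\tag{$*$}
\end{equation}
where $\nu$ is the outer unit normal. Throughout, a \emph{solution} is a family of this kind. It is \emph{ancient} if it is defined for all sufficiently negative $t$, and its \emph{swept region} is then the open convex set
\[
\cW=\bigcup_t \operatorname{int}\Omega_t .
\]

B. Andrews \cite{A1} proved that every solution of \eqref{flow} contracts to a round point. Weakly convex initial data were treated by Dieter \cite{Di}. Caputo and Daskalopoulos \cite{CD} studied surfaces with flat sides, and found that the boundary of a flat side moves by the curve shortening flow.

For the mean curvature flow, the swept region is described by the dichotomy of X.-J. Wang \cite{W}, see also \cite{BLT1}: a non-stationary convex ancient solution sweeps out either the whole space or a slab. Bourni, Langford and Tinaglia \cite{BLT2} constructed and studied compact solutions in slabs, and Bourni, Langford and Lynch \cite{BLL} showed that the first alternative is equivalent to noncollapsing. The theorem of Wang excludes half-spaces in particular. Convexity is needed for this, as the examples of Ma \cite{M} show.

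Several of these results have been carried over to nonlinear speeds. S. Chen \cite{C} obtained the dichotomy for curves moving by a power $\alpha>1/2$ of their curvature. Rengaswami and Langford \cite{RL} constructed compact solutions in slabs for a large class of fully nonlinear flows. Recently, Sheng and Zhu \cite{SZ} characterized the swept regions for flows by elliptic homogeneous speeds, and related them to interior noncollapsing.

\smallskip

The speed in \eqref{flow} vanishes on cylinders, and its ellipticity degenerates there. Every cylinder over a convex plane curve is therefore a stationary barrier, and there are noncompact translators confined to round cylinders \cite{R}. This raises the question of what replaces Wang's dichotomy, and above all whether a half-space can now be swept out. To our knowledge this has remained open. We show that half-spaces and slabs exchange their roles.

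\begin{theorem}\label{main}
The following hold for the flow \eqref{flow} in $\R^3$.
\begin{enumerate}
\item[{\em (i)}] The swept region of an ancient solution is $\R^3$, or an open half-space, or is congruent to $D\times\R$ for a bounded convex domain $D\subset\R^2$. In particular, it is never a slab.
\item[{\em (ii)}] There is a rotationally symmetric ancient solution whose swept region is exactly a half-space. As $t\to-\infty$, the bodies $|t|^{-1/2}\Omega_t$ of this solution converge in the Hausdorff distance to a flat disc of radius $\sqrt2$.
\end{enumerate}
\end{theorem}

No symmetry or curvature bound is assumed in (i). We do not address which domains $D$ occur in the third case.

\begin{remark}[Higher dimensions]
If $\Sigma_t$ is the solution in (ii), then $\Sigma_t\times\R^{n-2}$ moves by the quotient $Q_2=S_2/S_1$ of the elementary symmetric polynomials of its principal curvatures. Thus, for every $n\ge2$, a flow in $\R^{n+1}$ by a concave speed of degree one has a non-stationary convex ancient solution which sweeps out a half-space. These products are noncompact when $n\geq 3$.
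\end{remark}

\noindent{\em Discussion of the proof of Theorem \ref{main}}: Part (i) rests on two results. The diameter estimate in Theorem \ref{diam} says that a solution which does not sweep out a cylinder has diameter $O(\sqrt{|t|})$. Its proof uses plane sections and a dyadic iteration, both of which go back to Wang \cite{W}. The Harnack inequality then leaves only $\R^3$, half-spaces and slabs. Slabs are excluded in Theorem \ref{noslab}: the height would be a bounded ancient solution of a parabolic equation on a cylinder, and such a solution is constant.

For part (ii) we start from thin discs which are much flatter at the bottom than at the top, and let them evolve until they reach a fixed shape. The main point is to show that the bottom rises by no more than a multiple of the final size. We obtain this from the steepness estimate in Theorem \ref{steep}, a pointwise lower bound on the logarithmic derivative of the ratio of the principal radii. The idea of propagating the steepness of a profile is borrowed from the study of travelling fronts by Kolmogorov, Petrovskii and Piskunov \cite{KPP}. The estimate makes the ratio grow slightly faster than the reciprocal of the radius of the disc, and this gain makes the vertical speed of the rim integrable in time.

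\begin{notation}\label{notation}
We will use the following conventions.
\begin{enumerate}
\item Points of $\R^3$ are written $X=(y,z)$ with $y\in\R^2$, and $z$ is the \emph{height}.
\item Surfaces are parametrized by their normal $\nu\in\Sp$. The \emph{support function} is $s=\langle X,\nu\rangle$, the \emph{principal radii} are $r_1,r_2$, and $\rho=r_1+r_2=1/F$. The operators $\nabla,\Delta$ are those of the round sphere.
\item The \emph{Mercator coordinates} $(x,\varphi)\in\R\times(\R/2\pi\mathbb Z)$ on $\Sp$ are given by
\[
\nu=(S\cos\varphi,\,S\sin\varphi,\,T),\qquad S=\sech x,\quad T=\tanh x .
\]
In these coordinates $\Delta=S^{-2}(\partial_x^2+\partial_\varphi^2)$.
\item The letters $c,C$ denote positive constants which may change from line to line.
\end{enumerate}
\end{notation}

\section{Preliminaries}\label{prelim}

In this section we collect the evolution equations, the Harnack inequality, and a barrier for plane sections.

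We will use the following theorem from \cite{A1}: a smooth closed surface with positive principal curvatures is the initial datum of a unique solution of \eqref{flow}, which stays smooth with positive principal curvatures until it converges to a point in finite time. In Sections \ref{prelim}--\ref{sec-class}, ancient solutions are continued up to this time, and translated so that they \emph{contract to the origin at $t=0$}.

\begin{proposition}\label{evol}
Along a solution we have $\rho=\Delta s+2s$ and
\begin{align}
&s_t=-F,\qquad F_t=F^2(\Delta F+2F),\label{sF}\\
&X_t=-F\nu-\nabla F=F^2\Delta X.\label{Xt}
\end{align}
Moreover, the area of $\Sigma_t$ is $4\pi|t|$.
\end{proposition}

\begin{proof}
The radii are the eigenvalues of $\nabla^2s+s\,\mathrm{Id}$, and $X=s\nu+\nabla s$. Together with $s_t=-F$, this gives \eqref{sF} and the first equality in \eqref{Xt}. Extend $s$ to $\R^3\setminus\{0\}$ with homogeneity one. Its Euclidean gradient is $X$, and its Euclidean Laplacian is the extension of $\rho$ with homogeneity $-1$. Hence $\Delta X=\nabla\rho-\rho\nu$, which gives the second equality. Finally, the area has derivative $-\int F(\kappa_1+\kappa_2)\,dA=-\int\kappa_1\kappa_2\,dA=-4\pi$.
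\end{proof}

The next statement follows from the Harnack inequality of Andrews \cite{A2}, whose proof is very short in this case.

\begin{proposition}\label{harnack}
For an ancient solution and $t'<t<0$,
\begin{equation}\label{Fbounds}
\frac{s(\nu,t')-s(\nu,t)}{t-t'}\le F(\nu,t)\le\frac{s(\nu,t)}{|t|}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{sF}, the function $Q=F_t/F=F(\Delta F+2F)$ satisfies
\[
Q_t=F^2\Delta Q+2F\langle\nabla F,\nabla Q\rangle+2Q^2 .
\]
The maximum principle gives $Q\ge-1/(2(t-t_0))$ for every $t_0<t$, so $F_t\ge0$. Now integrate $s_t=-F$ over $[t',t]$ and over $[t,0)$.
\end{proof}

\begin{proposition}[Barrier for plane sections]\label{section}
Let $t_1<t_2$. Let $p_\pm$ be interior points of $\Omega_{t_2}$ with midpoint $m$, and let $q\in\Omega_{t_1}\setminus\{m\}$. Suppose that $p_\pm$ have distance at least $L>\sqrt{2(t_2-t_1)}$ from the line through $m$ and $q$. Then
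\[
m+\Big(1-\frac{\sqrt{2(t_2-t_1)}}{L}\Big)(q-m)\in\Omega_{t_2}.
\]
\end{proposition}

\begin{proof}
Let $\Pi$ be the plane through $p_\pm$ and $q$, and let $\nu^\Pi$ be the projection of $\nu$ onto it. For $t\le t_2$, the section $\Sigma_t\cap\Pi$ is a smooth convex curve with inward speed $F/|\nu^\Pi|$. By Meusnier's formula its curvature is at least $\min(\kappa_1,\kappa_2)/|\nu^\Pi|$. As $F\le\min(\kappa_1,\kappa_2)$, the speed of the section is at most its curvature.

Choose orthonormal coordinates in $\Pi$ with $m=(0,0)$ and $q=(0,h)$, $h>0$, and call the first coordinate $\xi$. Over $|\xi|\le L$, the upper arc of the section is the graph of a smooth concave function $f(\xi,t)$, and
\[
f_t\ge f_{\xi\xi}/(1+f_\xi^2)\ge f_{\xi\xi}.
\]
Subtract from $f$ the linear function whose graph passes through $p_\pm$. The result is a concave function $u\ge0$ with $u_t\ge u_{\xi\xi}$ and $u(\xi,t_1)\ge h(1-|\xi|/L)$. For $\epsilon>0$, the function
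\[
b=h\Big(1-L^{-1}\sqrt{\xi^2+2(t-t_1)+\epsilon}\,\Big)
\]
satisfies $b_t\le b_{\xi\xi}$ and lies below $u$ on the parabolic boundary. Hence $u(0,t_2)\ge b(0,t_2)$, and we let $\epsilon\to0$.
\end{proof}

\section{Diameter estimate}

In this section we show that a single sufficiently elongated time slice confines the solution to a cylinder for all earlier times.

\begin{theorem}[Diameter estimate]\label{diam}
There is an absolute constant $C_0$ such that every ancient solution either sweeps out a set congruent to $D\times\R$, with $D$ bounded, or satisfies
\begin{equation}\label{typeI}
(\diam\Omega_t)^2\le C_0|t|\qquad\text{for all }t<0.
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $d=\diam\Omega_{t_0}$ satisfies $d^2>C_0|t_0|$. For this proof only, move the solution so that a diameter of $\Omega_{t_0}$ has its endpoints at $(0,\pm d/2)\in\R^2\times\R$. For $\tau\ge0$ set
\begin{gather*}
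\Omega(\tau)=\Omega_{t_0-\tau},\qquad w(\tau)=\diam\big(\Omega(\tau)\cap\{z=0\}\big),\\
L(\tau)=\min\Big\{\max_{\Omega(\tau)}z,\ \max_{\Omega(\tau)}(-z)\Big\}.
\end{gather*}
A point $(y,z)\in\Omega(0)$ spans a triangle of area $|y|d/2$ with the two endpoints, so $\Sigma_{t_0}$ has area at least $|y|d$. By Proposition \ref{evol}, $w(0)\le8\pi|t_0|/d\le8\pi d/C_0$. After a parabolic rescaling we may therefore assume that
\[
w(0)=1,\qquad L_0:=L(0)\ge C_0/(16\pi).
\]

Let $\tau_1<\tau_2$. Apply Proposition \ref{section} with interior points $p_\pm$ of $\Omega(\tau_1)$ at opposite heights close to $\pm L(\tau_1)$, and with all $q\in\Omega(\tau_2)\cap\{z=0\}$. This gives
\begin{equation}\label{w}
w(\tau_1)\ge\Big(1-\frac{\sqrt{2(\tau_2-\tau_1)}}{L(\tau_1)}\Big)w(\tau_2).
\end{equation}

We claim that if $L_0\ge20$, there is an absolute constant $c$ such that
\begin{equation}\label{claim}
w(\tau)\le2\quad\Longrightarrow\quad L(\tau)\ge c\tau .
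\end{equation}
Write $L=L(\tau)$. After a reflection, $L=\max_{\Omega(\tau)}z$. Projecting onto $\{z=0\}$ from the points $(0,\mp L_0)$, we find
\begin{equation}\label{cone}
|y|\le2+2|z|/L_0\qquad\text{on }\Omega(\tau).
\end{equation}
Thus the highest point of $\Omega(\tau)$ is $(\beta L,L)$ for some $\beta\in\R^2$ with $|\beta|\le4/L_0$. The horizontal slice of $\Omega(\tau)$ at a height $z\in[0,L]$ contains $(\beta z,z)$. Its diameter is at most $4$, as we see by projecting onto $\{z=0\}$ from a point of $\Omega(\tau)$ at height $-L$. Using \eqref{cone} for $z\le0$, we obtain
\[
|y-\beta z|\le4+6\max(-z,0)/L_0\qquad\text{on }\Omega(\tau).
\]
Let $t\in[t_0-\tau,t_0]$, and let $X'=(y',z')$ be the highest point of $\Omega_t\subset\Omega(\tau)$, so that $z'>0$. Every $(y,z)\in\Omega_t$ satisfies $|y-y'|\le8+10(z'-z)/L_0$. Since $L_0\geq20$, it follows that
\[
0\le s(\nu,t)-\langle X',\nu\rangle\le8\qquad\text{whenever }\nu_3\ge1/2 .
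\]
Fix a smooth function $\psi\ge0$, not identically zero, with support in $\{\nu_3>1/2\}$. The operator $\Delta+2$ annihilates linear functions, so
\[
\int\rho\,\psi=\int\big(s-\langle X',\nu\rangle\big)(\Delta\psi+2\psi)\le C .
\]
By the Cauchy--Schwarz inequality, $\int F\psi\ge c$. We integrate in time and use $s(\cdot,t_0)\ge0$ to get
\[
c\tau\le\int s(\cdot,t_0-\tau)\,\psi\le C\big(8+(1+|\beta|)L\big)\le CL .
\]
This proves \eqref{claim}.

Now put $\tau_j=2^jL_0$ for $j\ge0$. By \eqref{w} and \eqref{claim},
\[
w(\tau_0)\le\big(1-\sqrt{2/L_0}\big)^{-1},\qquad w(\tau_{j+1})\le\big(1-C\tau_j^{-1/2}\big)^{-1}w(\tau_j),
\]
the second inequality being valid whenever $w(\tau_j)\le2$. If $C_0$ is large, the product of all these factors is at most $2$. By induction $w(\tau_j)\le2$ for all $j$, and so $L(\tau_j)\to\infty$.

Thus \eqref{cone} holds on $\cW$, and $z$ is unbounded above and below there. The recession cone of $\cW$ therefore contains vectors $v_\pm$ of height $\pm1$, and no nonzero horizontal vector. Hence $v_++v_-=0$, and $\cW$ is the union of the lines parallel to $v_+$ through the bounded set $\cW\cap\{z=0\}$.
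\end{proof}

\section{Classification of the swept regions}\label{sec-class}

It remains to study the solutions which satisfy \eqref{typeI}. We first show that their support function cannot be small along an arc.

\begin{proposition}\label{arc}
For each $\alpha\in(0,\pi)$ there is $\epsilon>0$ with the following property. If an ancient solution satisfies \eqref{typeI}, then for all $t<0$ the maximum of $s(\cdot,t)$ on any great circle arc of length $\alpha$ is at least $\epsilon\sqrt{|t|}$.
\end{proposition}

\begin{proof}
By scaling let $t=-1$, and put $d=\sqrt{C_0}$. Then $s$ is $d$-Lipschitz and $0<s\le d$. By \eqref{Fbounds}, $\rho\ge1/s$. If $s\le\epsilon$ on the arc, integration over a strip adjacent to it gives
\[
8\pi d\ge2\int s=\int\rho\ge\alpha\int_0^{\pi/3}\frac{\cos\theta}{\epsilon+d\theta}\,d\theta\ge\frac{\alpha}{2d}\log\frac{d}{\epsilon}.
\]
This bounds $\epsilon$ from below.
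\end{proof}

\begin{theorem}[Nonexistence in slabs]\label{noslab}
An ancient solution which satisfies \eqref{typeI} is not contained in a slab.
\end{theorem}

\begin{proof}
Suppose that $|z|\le h$ on $\cW$. If $\omega$ is a horizontal unit vector and $\nu=(S\omega,T)$, then
\[
|s(\nu,t)-S\,s(\omega,t)|\le h .
\]
Apply Proposition \ref{arc} to the arc from $\omega$ to the north pole. Together with \eqref{typeI}, it gives $c\sqrt{|t|}\le s(\omega,t)\le C\sqrt{|t|}$ for all large $|t|$. Consequently, for large $|t|$,
\[
cS\sqrt{|t|}\le s(\nu,t)\le CS\sqrt{|t|}\qquad\text{whenever }\cosh x\le|t|^{1/3}.
\]
We insert this in \eqref{Fbounds}, taking for $t'$ a large fixed multiple of $t$. It follows that $A=|t|F^2/S^2$ lies between two positive constants in the same region.

Put $\sigma=-\log|t|$. By \eqref{Xt}, the height is a bounded solution of
\begin{equation}\label{zeq}
z_\sigma=A\,(z_{xx}+z_{\varphi\varphi}),
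\end{equation}
where $A$ is smooth and positive. We have just found $\sigma_1\le-9$ such that
\begin{equation}\label{A}
c\le A\le C\qquad\text{for }\sigma\le\sigma_1,\ |x|\le|\sigma|/3 .
\end{equation}

Let $\sigma_0\ll\sigma_1$, and set $\lambda=|\sigma_0|/3$ and $z_0=z(0,0,\sigma_0)$. Regard $z$ as a periodic function of $\varphi\in\R$. By \eqref{A}, the interior H\"older estimate of Krylov and Safonov \cite{KS} applies in $[-\lambda,\lambda]^2\times[\sigma_0-\lambda^2,\sigma_0]$, with an exponent $\gamma>0$ independent of $\sigma_0$. It gives $|z-z_0|\le Ch\lambda^{-\gamma/4}$ for $\sigma=\sigma_0$ and $|x|\le\lambda^{3/4}$. Hence, for all $x$ and $\varphi$,
\begin{equation}\label{init}
|z(x,\varphi,\sigma_0)-z_0|\le Ch\lambda^{-\gamma/4}+2h\lambda^{-3/4}|x| .
\end{equation}

We have no bounds on $A$ outside the region \eqref{A}, so we use a barrier which is linear in $x$ there. Let $\chi$ be a smooth convex function with $\chi(\xi)=|\xi|$ for $|\xi|\ge1$, and set
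\[
b=\sqrt{|\sigma|}\;\chi\Big(\frac{x}{\sqrt{|\sigma|}}\Big)+C_1\big(\sqrt{|\sigma_0|}-\sqrt{|\sigma|}\big),\qquad\sigma_0\le\sigma\le\sigma_1 .
\]
Then $b\ge|x|$, and $b_{xx}$ is supported in $|x|\le\sqrt{|\sigma|}\le|\sigma|/3$. Since $\chi(\xi)-\xi\chi'(\xi)\le\chi(0)$,
\[
b_\sigma-Ab_{xx}\ge\frac{C_1-\chi(0)-C}{2\sqrt{|\sigma|}}>0
\]
for a large constant $C_1$ independent of $\sigma_0$. As $z$ is bounded and $b\to\infty$ when $|x|\to\infty$, the maximum principle applies to \eqref{zeq} and \eqref{init}. It yields
\[
|z(x,\varphi,\sigma_1)-z_0|\le Ch\lambda^{-\gamma/4}+2h\lambda^{-3/4}\big(|x|+C\sqrt{\lambda}\big).
\]
Letting $\sigma_0\to-\infty$, we find that $z(\cdot,\sigma_1)$ is constant. This is impossible on a closed surface.
\end{proof}

\begin{proof}[Proof of Theorem {\em\ref{main} (i)}]
By Theorem \ref{diam} we may assume \eqref{typeI}. Suppose that $s(\nu_1,t)$ and $s(\nu_2,t)$ stay bounded as $t\to-\infty$, with $\nu_1\ne\pm\nu_2$. By subadditivity, $s$ then stays bounded on the shorter arc joining $\nu_1$ to $\nu_2$, contrary to Proposition \ref{arc}. So all supporting planes of $\cW$ are parallel, and $\cW$ is $\R^3$, a half-space or a slab. Theorem \ref{noslab} rules out the slab.
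\end{proof}

\section{Steepness estimate}\label{sec-steep}

From now on, solutions are rotationally symmetric about the $z$-axis, so all quantities depend only on $(x,t)$. Let $R$ be the distance to the axis, $r_2=R/S$ the rotational radius, and $r_1$ the radius of curvature of the profile curve. We define
\[
\zeta=\frac{r_1}{r_2},\qquad\eta=\frac{r_1}{r_1+r_2},\qquad E=\frac FS=\frac{1-\eta}{R},\qquad P=\big(\log(\eta S)\big)_x ,
\]
and call $P$ the \emph{steepness}. At the rim $x=0$ we write
\[
\ell(t)=R(0,t),\qquad N(t)=\eta(0,t).
\]
The poles are smooth umbilic points, so
\begin{equation}\label{poles}
\eta=\tfrac12+O(S^2),\qquad P=-T+O(S^2)\qquad\text{as }|x|\to\infty,
\end{equation}
locally uniformly in $t$.

\begin{proposition}\label{rot}
With $V=P+\zeta(T-P)$, the following hold:
\begin{align}
&(\log R)_x=-\zeta T,\qquad z_x=\zeta RS,\label{space1}\\
&(\log\eta)_x=P+T,\qquad(\log E)_x=-\zeta P,\label{space2}\\
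&R_t=-E(1+\zeta TP),\qquad z_t=S\eta P/R,\label{Rz}\\
&(\log\eta)_t=E^2\big(P_x+P^2+2\zeta TP+1\big),\label{etat}\\
&P_t=E^2\big(P_{xx}+2VP_x+2\zeta P(P+\zeta T)(T-P)\big).\label{Pt}
\end{align}
In particular, $R\le\ell$ and $\ell\ell'=-(1-N)$.
\end{proposition}

\begin{proof}
The profile has unit tangent $(-T,S)$, and its normal turns by the angle $S\,dx$. Hence $(R_x,z_x)=r_1S\,(-T,S)$, which is \eqref{space1}. Since $S_x=-ST$ and $\zeta=\eta/(1-\eta)$, \eqref{space2} follows. By \eqref{Xt},
\[
(R_t,z_t)=-F\,(S,T)-\frac{F_x}{S}\,(-T,S)=(-E+TE_x,\,-SE_x),
\]
and this gives \eqref{Rz}. Next,
\[
z_{xt}=\frac{S\eta}{R}\big(P_x+P^2+\zeta TP\big),\qquad(\log\zeta)_t=\frac{z_{xt}}{z_x}-\frac{R_t}{R}.
\]
Using $(\log\eta)_t=(1-\eta)(\log\zeta)_t$, we obtain \eqref{etat}. Finally, differentiate \eqref{etat} in $x$, using $(E^2)_x=-2\zeta PE^2$ and $\zeta_x=\zeta(1+\zeta)(P+T)$. The terms without derivatives of $P$ are $2E^2\zeta P$ times
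\[
(1+\zeta)T(P+T)+S^2-P^2-2\zeta TP-1=(P+\zeta T)(T-P),
\]
and \eqref{Pt} follows.
\end{proof}

\begin{proposition}\label{inv}
Assume that, at the initial time,
\begin{equation}\label{basic}
\eta\le\tfrac12,\qquad|P|\le1 .
\end{equation}
Then \eqref{basic} holds at all later times. If in addition $P\ge0$ on $\{x\le0\}$ initially, then this persists for as long as $P(0,t)\ge0$.
\end{proposition}

\begin{proof}
By \eqref{poles}, none of these inequalities can fail at infinity. At a spatial maximum of $\eta$ we have $P=-T$ and $P_x\le-S^2$, so \eqref{etat} gives $(\log\eta)_t\le2E^2T^2(1-\zeta)$. This is nonpositive if $\eta\ge1/2$. Hence $\eta\le1/2$, that is $\zeta\le1$, is preserved. The last term in \eqref{Pt} is then negative where $P>1$ and positive where $P<-1$, so $|P|\le1$ is preserved. That term is also a locally bounded multiple of $P$, and $P\to1$ as $x\to-\infty$. The maximum principle on $\{x\le0\}$ gives the final assertion.
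\end{proof}

Under \eqref{basic} we have
\begin{equation}\label{easy}
\eta\le\zeta\le2\eta\le1,\qquad|(\log\eta)_x|\le2 .
\end{equation}
We now introduce
\[
Y=\Big(\frac{1+S}{2}\,\eta\Big)^{1/2},\qquad Z=P-\frac1{10}+100\,Y,\qquad\eta_1=2000^{-2}.
\]
Since $Y\le\sqrt\eta$, we have
\begin{equation}\label{imp}
P\ge\tfrac1{20}\qquad\text{at every point where $Z\ge0$ and $\eta\le\eta_1$.}
\end{equation}
We call a surface \emph{admissible} if it satisfies \eqref{basic}, $Z>0$ everywhere, and $P\ge0$ on $\{x\le0\}$.

\begin{theorem}[Steepness estimate]\label{steep}
Consider a solution on $[t_0,t_1]$ with admissible initial surface. If $N\le e^{-4}\eta_1$ on $[t_0,t_1]$, then $Z>0$ on $\R\times[t_0,t_1]$.
\end{theorem}

\begin{proof}
Set $\cL=E^{-2}\partial_t-\partial_x^2-2V\partial_x$. By \eqref{Pt} and \eqref{basic},
\begin{equation}\label{LP}
\cL P\ge-8\zeta .
\end{equation}
Let $\vartheta=\tanh(x/2)=T/(1+S)$. Then $(\log(1+S))_x=\vartheta-T$ and $\vartheta_x=(1-\vartheta^2)/2$. Therefore
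\[
Y_x=\frac Y2(P+\vartheta),\qquad Y_{xx}=\frac Y2\Big(P_x+\frac{1-\vartheta^2}{2}+\frac{(P+\vartheta)^2}{2}\Big).
\]
Together with \eqref{etat}, this gives
\begin{equation}\label{LY}
\begin{aligned}
\cL Y&=\frac Y2\Big(\frac12-\frac32P(P+2\vartheta)+2\zeta TP-2\zeta(T-P)(P+\vartheta)\Big)\\
&\ge\frac Y2\Big(\frac12-\frac32P(P+2\vartheta)-10\zeta\Big).
\end{aligned}
\end{equation}

Suppose that the conclusion fails. Since $Y\to1/2$ as $|x|\to\infty$, there is a first time $t_*>t_0$ at which $Z$ vanishes, say at $x_*$. Then $\cL Z\le0$ at $(x_*,t_*)$.

By \eqref{easy}, $\eta\le\eta_1$ on $\{|x|\le2\}$. So \eqref{imp} gives $P\ge1/20$ there for $t\le t_*$, and Proposition \ref{inv} shows that
\begin{equation}\label{south}
P\ge0\qquad\text{for }x\le2,\ t\le t_* .
\end{equation}
At $(x_*,t_*)$ we have $-1\le P=1/10-100Y\le1/10$. Thus
\[
Y\le\frac{11}{1000},\qquad\zeta\le2\eta\le4Y^2\le\frac1{2000}.
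\]
If $P\ge0$ at this point, then $\frac32P(P+2\vartheta)\le0.315$. If $P<0$, then $x_*>2$ by \eqref{south}, so $2\vartheta>1\ge-P$ and $P(P+2\vartheta)\le0$. In both cases \eqref{LY} gives $\cL Y\ge Y/12$. Combining this with \eqref{LP}, we find
\[
\cL Z\ge\frac{100}{12}\,Y-32Y^2>0,
\]
a contradiction.
\end{proof}

The steepness estimate has two consequences. The first is that $N$ grows strictly faster than $1/\ell$, and the second is that the part of the surface below the rim is thin.

\begin{theorem}\label{growth}
Let $\mu=1/1000$. There are absolute constants $\delta_1\in(0,e^{-4}\eta_1]$ and $C$ with the following property. If a solution on $[t_0,t_1]$ has admissible initial surface and satisfies $N\le\delta_1$, then for $t_0\le t'\le t\le t_1$,
\begin{gather}
\frac1C\Big(\frac{\ell(t')}{\ell(t)}\Big)^{1+\mu}\le\frac{N(t)}{N(t')}\le C\Big(\frac{\ell(t')}{\ell(t)}\Big)^{3},\label{Ngrowth}\\
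z(0,t)-\inf_xz(x,t)\le C\,\ell(t)N(t).\label{bottom}
\end{gather}
\end{theorem}

\begin{proof}
Put $a=1000$, and let $I(t)$ be the mean value of $\log\eta$ over $[-a,a]$. By \eqref{easy}, $|I-\log N|\le2a$ and $\eta\le e^{2a}\delta_1$ on $[-a,a]$. Let $o(1)$ denote quantities which tend to zero uniformly as $\delta_1\to0$. On $[-a,a]$ we have $\zeta=o(1)$, and hence $\ell E=1+o(1)$ by \eqref{space1}. If $\delta_1$ is small, Theorem \ref{steep} and \eqref{imp} also give $1/20\le P\le1$ there. We integrate \eqref{etat} by parts, using \eqref{space2}:
\[
I'=\frac1{2a}\Big[E^2P\Big]_{-a}^{a}+\frac1{2a}\int_{-a}^aE^2\big(1+P^2+2\zeta P^2+2\zeta TP\big)\,dx .
\]
It follows that
\[
1+\frac1{400}-\frac1a-o(1)\le\ell^2I'\le2+\frac1a+o(1).
\]
On the other hand, $-\ell^2(\log\ell)'=1-N=1-o(1)$. For small $\delta_1$ we conclude that
\[
-(1+\mu)(\log\ell)'\le I'\le-3(\log\ell)',
\]
and \eqref{Ngrowth} follows by integration.

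To prove \eqref{bottom}, fix $t$ and let $x_1$ be the largest negative number with $\eta(x_1,t)=\eta_1$. It exists by \eqref{poles}. On $[x_1,0]$ we have $P\ge1/20$ by \eqref{imp}, so
\[
\eta S\le Ne^{x/20},\qquad z_x=\zeta RS\le2\ell Ne^{x/20}.
\]
In particular, $e^{x_1}\le S(x_1)\le N/\eta_1$. For $x\le x_1$ we use $z_x\le\ell S\le2\ell e^x$. Altogether,
\[
\int_{-\infty}^0z_x\,dx\le\big(40+2/\eta_1\big)\ell N .\qedhere
\]
\end{proof}

\section{Curvature estimate}

In this section we bound the principal radii on the whole surface in terms of $\ell$ and $N$. The upper bound is what prevents a flat side from forming at a pole when we pass to the limit.

\begin{theorem}[Curvature estimate]\label{curv}
Consider a solution on $[t_0,t_0+1]$ which satisfies \eqref{basic}, $\Lambda^{-1}\le\ell\le\Lambda$ and $N\ge\Lambda^{-1}$. Then, at time $t_0+1$,
\[
C(\Lambda)^{-1}\le r_1\le r_2\le C(\Lambda).
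\]
\end{theorem}

\begin{proof}
The constants in this proof depend only on $\Lambda$. From \eqref{space2} and $|P|\le1$ we get $\eta\ge Ne^{-|x|}\cosh x\ge N/2$. Hence $\zeta\ge c_0:=1/(2\Lambda)$. By \eqref{space1},
\begin{equation}\label{r2}
(\log r_2)_x=(1-\zeta)T,
\end{equation}
so $r_2\ge\ell$ and $r_2\ge r_1\ge c_0\ell$. Also $R\le\ell S^{c_0}$, and therefore
\begin{equation}\label{Elow}
E\ge c\,S^{-c_0}.
\end{equation}

For the upper bound we consider $u=-\log(2\eta)$. It satisfies $0\le u\le C$ and $c_1u\le1-\zeta\le2u$ for some $c_1>0$. Substituting $P=-u_x-T$ in \eqref{etat} gives
\[
u_t=E^2\big(u_{xx}-u_x^2-2(1-\zeta)Tu_x-2(1-\zeta)T^2\big).
\]
Fix $\gamma\in(0,c_0]$ with $\gamma^2+2\gamma\le c_1/2$. We claim that, for large $B$,
\[
u<b:=\frac{B\,S^\gamma}{t-t_0}\qquad\text{on }\R\times(t_0,t_0+1].
\]
This holds for $t$ near $t_0$, and for large $|x|$, by \eqref{poles}. If $B$ is large, it also holds for $|x|\le1$. So at a first point of contact we would have $T^2\ge1/2$, $u=b$, $u_x=-\gamma Tb$ and $u_{xx}\le\gamma^2b$. By \eqref{Elow},
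\[
u_t\le E^2(\gamma^2+2\gamma-c_1)\,b\le-c\,S^{-2c_0}\,b
\]
at that point. On the other hand,
\[
u_t\ge b_t=-\frac{u\,S^{-\gamma}}{B}\,b\ge-\frac CB\,S^{-\gamma}\,b .
\]
These inequalities are incompatible for large $B$, which proves the claim. Thus $1-\zeta\le CS^\gamma$ at time $t_0+1$, and integration of \eqref{r2} gives $r_2\le C$.
\end{proof}

\section{Existence in a half-space}

We can now construct the ancient solution, as a limit of solutions which start from increasingly thin admissible surfaces.

\begin{proof}[Proof of Theorem {\em\ref{main} (ii)}]
We proceed in four steps.

\smallskip

\noindent{\em Step 1: The initial surfaces.}
Fix a smooth function $\Phi$ with $0\le\Phi'\le1$, $\Phi(v)=v$ for $v\le-2$, and $\Phi(v)=-\log2$ for $v\ge1$. For $0<\delta<\delta_1$, define
\begin{gather*}
\log\eta=\Phi\big(\log\delta+\log\cosh x+x/2\big),\qquad\zeta=\frac{\eta}{1-\eta},\\
R=\exp\Big(-\int_0^x\zeta T\Big),\qquad z=\int_0^x\zeta RS .
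\end{gather*}
The curve $(R,z)$ generates a surface of revolution with normal $(S,T)$ along the profile, and with radii $r_2=R/S$ and $r_1=\zeta r_2$. For large $|x|$ we have $\zeta=1$, so the surface closes up with two spherical caps. It is thus smooth and closed, with positive principal curvatures, and it has $\ell=1$, $N=\delta$ and $\eta\le1/2$. Its steepness is
\[
P=\tfrac12\,\Phi'-(1-\Phi')\,T .
\]
Hence $|P|\le1$, and $P\ge0$ for $x\le0$. Where $\Phi'=1$ we have $P=1/2$. Elsewhere $\eta\ge e^{-2}$, so $100Y>2$. In both cases $Z>0$, and the surface is admissible.

\smallskip

\noindent{\em Step 2: Normalization.}
Evolve this surface by \eqref{flow}. The solution is rotationally symmetric by uniqueness, and $\ell\to0$ at the final time by \cite{A1}. By the first inequality in \eqref{Ngrowth}, there is an earlier first time at which $N=\delta_1$. By the second, $\ell\le C\delta^{1/3}$ at that time. We translate and rescale so that this time is $t=0$, with $\ell(0)=1$ and $z(0,0)=0$. The quantities $\eta$, $P$ and $Z$ are not affected.

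We obtain a solution $\Sigma^\delta_t$ on an interval $[-t_\delta,0]$, with $\ell(-t_\delta)\ge c\delta^{-1/3}$. Since $(\ell^2)'=-2(1-N)$,
\begin{equation}\label{ell}
1+|t|\le\ell(t)^2\le1+2|t| .
\end{equation}
In particular, $t_\delta\to\infty$ as $\delta\to0$. Moreover, \eqref{Ngrowth} gives
\begin{equation}\label{N}
c\,\ell^{-3}\le N\le C\ell^{-1-\mu}.
\end{equation}
Here and below the constants do not depend on $\delta$.

\smallskip

\noindent{\em Step 3: A common half-space.}
By \eqref{Rz}, \eqref{basic}, \eqref{ell} and \eqref{N}, the vertical speed of the rim satisfies
\[
|z_t(0,t)|\le\frac N\ell\le C(1+|t|)^{-1-\mu/2}.
\]
This is integrable on $(-\infty,0]$, so $|z(0,t)|\le C$. By \eqref{bottom} and \eqref{N}, there is a constant $C_2$ such that
\begin{equation}\label{half}
\Sigma_t^\delta\subset\{z\ge-C_2\}\qquad\text{for all $\delta$ and all }t\in[-t_\delta,0].
\end{equation}

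\smallskip

\noindent{\em Step 4: Passing to the limit.}
By \eqref{space1}, the vertical width of $\Sigma^\delta_t$ is at most
\begin{equation}\label{width}
\ell\int_\R\zeta S\,dx\le\pi\ell .
\end{equation}
Fix a compact interval in $(-\infty,0]$. For small $\delta$, the support functions are uniformly bounded on it. By \eqref{ell}, \eqref{N} and Theorem \ref{curv}, the principal radii lie between two positive constants there. The equation for $F$ in \eqref{sF} is therefore uniformly parabolic, with bounded coefficients. The Krylov--Safonov and Schauder estimates \cite{KS,L} bound all derivatives of $F$. The equations $\Delta s+2s=1/F$ and $s_t=-F$ then bound all derivatives of $s$. A subsequence thus converges smoothly, as $\delta\to0$, to an ancient solution $\Sigma_t$ with positive principal curvatures. The estimates above pass to the limit.

By \eqref{half}, the swept region $\cW$ is not $\R^3$. By \eqref{ell}, it contains flat discs of arbitrarily large radius, so it is not a cylinder over a bounded domain. Part (i) of the theorem shows that $\cW$ is a half-space.

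Finally, $N\to0$ as $t\to-\infty$, so $\ell^2/|t|\to2$. By \eqref{easy}, $\zeta\le\min(1,2Ne^{2|x|})$, and dominated convergence shows that the left side of \eqref{width} is $o(\ell)$. Since $z(0,t)$ is bounded, $|t|^{-1/2}\Omega_t$ converges to the horizontal disc of radius $\sqrt2$ centered at the origin.
\end{proof}

\end{document}
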